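# A short Morse-theoretic argument for prescribing pinched Webster curvature on the CR sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho stated an existence theorem for prescribed Webster curvature $f$ on $S^{2n+1}$, $n\ge2$, under a Morse-theoretic condition and the pinching $\max f/\min f<2^{1/n}$. We replace his curvature flow by an ordinary differential equation controlled by one estimate. This proves the theorem, with the same constant and for all $n\ge1$, unless $f$ has a pair of critical points of one explicit type. No such pair exists if $\max f/\min f\le2^{1/(2n)}$. We do not prove the remaining case. There the original proof relies on a step whose Riemannian model was questioned by Malchiodi and Mayer.

## 1. Introduction

Let $S=S^{2n+1}\subset\mathbb C^{n+1}$ carry its standard contact form $\theta_0$ and sub-Laplacian $\Delta_b$. Throughout, $f$ is a smooth positive Morse function on $S$ with $\Delta_bf\ne0$ at every critical point. We call $f$ *realizable* if it is the Webster curvature of a contact form conformal to $\theta_0$.

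Let $\mathcal K^-$ and $\mathcal K^+$ be the sets of critical points with $\Delta_bf<0$ and $\Delta_bf>0$. Put
$$\iota(p)=2n+1-\operatorname{ind}(f,p),\qquad m_k=\#\{p\in\mathcal K^-:\iota(p)=k\},$$
and consider the system
$$m_0=1+k_0,\qquad m_i=k_{i-1}+k_i\quad(1\le i\le 2n+1),\qquad k_{2n+1}=0,\qquad k_i\ge0.\tag{M}$$

### Known results

Malchiodi and Uguzzoni [MU] proved that $f$ is realizable if it satisfies an index count and is close to a constant. Adapting the Riemannian work of Chen and Xu [CX], Ho gave the following explicit version [Ho, Part II, Theorem 1.4].

> **(H)** If $n\ge2$, $f_{\max}/f_{\min}<2^{1/n}$, and (M) has no solution, then $f$ is realizable.

His argument occupies two long papers, and I know of no other. For $n=1$ there are different criteria without pinching [CAY, Af]. The degree formulas of Qiang, Tang and Wang [QTW] assume flatness conditions that exclude Morse functions.

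One step in [Ho] needs comment. Proposition 5.1(i) of Part II contracts a sublevel set by running the flow up to a time $T_1(u_0)$, after which the solution stays close to a bubble. This requires $T_1$ to be continuous in $u_0$. But $T_1$ is defined through the limit point of the trajectory and through auxiliary times that are not shown to be locally bounded in $u_0$. I cannot verify this step and do not use it.

Malchiodi and Mayer [MM, footnote to Theorem 1] report that they cannot verify the same step in [CX]. Their own theorem in dimension $N\ge5$ assumes the pinching constant $2^{1/(N-2)}$ instead of $2^{2/(N-2)}$. Its CR counterpart is $2^{1/(2n)}$.

### Results

Put
$$c_0=2^{-1/n}f_{\max},\qquad c_*=c_0\,f_{\max}/f_{\min}.$$
Call an integer $k$ *exceptional* if there are $p\in\mathcal K^-$ and $p'\in\mathcal K^+$ with
$$\iota(p)=k,\qquad \iota(p')=k-1,\qquad f(p)<f(p')\le c_*.$$

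**Theorem.** Let $n\ge1$ and $f_{\max}/f_{\min}<2^{1/n}$. If $f$ is not realizable, then
$$\sum_k m_kt^k=1+\sum_{k\ \mathrm{exceptional}}b_kt^k+(1+t)Q(t),$$
where the $b_k$ and the coefficients of the polynomial $Q$ are nonnegative integers.

**Corollary.** Let $n\ge1$ and $f_{\max}/f_{\min}<2^{1/n}$. Then $f$ is realizable in each of the following cases.

1. (M) has no solution and no integer is exceptional.
2. (M) has no solution and $f_{\max}/f_{\min}\le2^{1/(2n)}$.
3. (M) fails in low degree: $m_1<m_0-1$ or $m_2<m_1-m_0+1$.

*Proof.* Suppose $f$ is not realizable. In case 1, the coefficients of $Q$ solve (M). In case 2 we have $c_*\le f_{\min}$, so case 1 applies. For case 3, note that $0$ and $1$ are never exceptional, because local maxima lie in $\mathcal K^-$. Now compare the coefficients of $1,t,t^2$. ∎

**This falls short of (H) at full strength.** The case left open has $2^{1/(2n)}<f_{\max}/f_{\min}<2^{1/n}$ and an exceptional integer. I do not claim that (H) is false there. On the other hand, $n=1$, which is left open in [Ho], is included.

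The main novelty is the proof. It uses no parabolic equation, no decomposition into several bubbles and no Lyapunov–Schmidt reduction. Near infinity we move the whole function by CR automorphisms. The "shadow flow" of [MS, CX, Ho] then becomes an exact equation, and the change of energy is governed by a Kazdan–Warner integral.

Critical points at infinity and adapted pseudo-gradients are ideas of Bahri and Coron [BC, Ba]. Conditions separating $\mathcal K^-$ from $\mathcal K^+$ also appear in [Ba]. The comparison with constant curvature in Section 6 follows an idea of [MM].

## 2. Setting

Let $B$ be the unit ball of $\mathbb C^{n+1}$ and $G$ its automorphism group. Integrals are taken against the round probability measure $\sigma$ on $S$ unless another measure is shown.

We normalize $\Delta_b$ as in [Ho], so that $4\Delta_b h$ is the trace of the round Hessian of $h$ over the complex tangent space. Put
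$$q=2+\tfrac2n,\qquad L=1-\tfrac4{n^2}\Delta_b .$$
The curvature of $u^{2/n}\theta_0$ is $\frac{n(n+1)}2u^{1-q}Lu$. After scaling, $f$ is therefore realizable if $cLu=fu^{q-1}$ has a smooth positive solution for some $c>0$.

Let $H$ be the real Folland–Stein space, with inner product $\langle u,v\rangle=\int uLv$ and norm $\|\cdot\|$. The *bubbles* are
$$U_a(x)=\frac{(1-|a|^2)^{n/2}}{|1-x\cdot\bar a|^{n}},\qquad a\in B.$$
We use the following standard facts [JL1, JL2, FL].

* **(F1)** $\|u\|_{L^q}\le\|u\|$, and $H$ embeds compactly in $L^2$.
* **(F2)** On spherical harmonics of bidegree $(j,l)$, $L$ acts by $(1+2j/n)(1+2l/n)$.
* **(F3)** $G$ acts continuously on $H$ by the linear isometries $g\cdot u=|\det dg^{-1}|^{1/q}\,u\circ g^{-1}$, with the Jacobian taken on $S$. Moreover $g\cdot U_a=U_{g(a)}$.
* **(F4)** If $h$ is smooth, a nonzero weak solution $0\le u\in H$ of $Lu=hu^{q-1}$ is smooth and positive. If $h$ is constant, $u$ is a multiple of a bubble.

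### The functional

For $u\in H$ and bounded $h$, set
$$\mu_u=e^{q(1-\|u\|^2)/2}\,u_+^q\,\sigma,\qquad J_h(u)=\int h\,d\mu_u .$$
The exponential factor replaces the usual constraint $\|u\|=1$. By (F1), $\mu_u(S)\le1$. By (F3), $J_h(g\cdot u)=J_{h\circ g}(u)$. The functional $J_h$ is $C^2$, its gradient is bounded, and
$$dJ_h(u)\psi=q\,e^{q(1-\|u\|^2)/2}\Big(\int hu_+^{q-1}\psi-\langle u,\psi\rangle\int hu_+^q\Big).\tag{1}$$
Below, $C$ and $\kappa$ denote positive constants depending only on $n$ and $f$.

### Dilations

Write $a\in B\setminus\{0\}$ as $a=\frac{1-\varepsilon^2}{1+\varepsilon^2}\xi$, with $\xi\in S$ and $0<\varepsilon<1$. Decompose $x=\zeta\xi+x'$, where $\zeta=x\cdot\bar\xi$. The vector field $Y_\xi(x)=\xi-\zeta x$ lies in the Lie algebra of $G$. Its flow at time $\log(1/\varepsilon)$ is
$$\phi_a(x)=\frac{\big(1+\zeta-\varepsilon^2(1-\zeta)\big)\xi+2\varepsilon x'}{1+\zeta+\varepsilon^2(1-\zeta)}.\tag{2}$$
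Set $\phi_0=\mathrm{id}$. Then $\phi_a(0)=a$ and $\phi_a^{-1}=\phi_{-a}$. As $a\to b\in S$, we have $\phi_a(x)\to b$ for all $x\in\bar B\setminus\{-b\}$.

### A tube around the bubbles

The set $Z=\{U_a\}$ is a closed submanifold of $H$ diffeomorphic to $B$; note that $\|U_a\|=1$ and $U_a\rightharpoonup0$ as $|a|\to1$. Its tangent space at $U_0=1$ consists of the real linear functions.

Since $G$ acts isometrically on $H$ and transitively on $Z$, there is a tubular neighbourhood of $Z$ of uniform radius $3r$. In it we write
$$u=U_a+w,\qquad w\perp T_{U_a}Z,\qquad \|w\|=\operatorname{dist}(u,Z).$$
The maps $u\mapsto a$ and $u\mapsto w$ are smooth and $G$-equivariant. Through $a$, we regard $\xi$ and $\varepsilon$ as functions of $u$.

We have $J_1(1)=1$, $dJ_1(1)=0$, and
$$d^2J_1(1)[w,w]=-q\Big(\|w\|^2-(q-1)\int w^2+q\Big(\int w\Big)^2\Big).$$
By (F2), this is at most $-\kappa\|w\|^2$ on $(T_1Z)^\perp$. After decreasing $r$, invariance gives throughout the tube
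$$dJ_1(u)w\le-\kappa\|w\|^2,\qquad J_1(u)\le1-\tfrac\kappa2\|w\|^2.\tag{3}$$

## 3. Compactness

The next lemma combines Hersch's balancing trick with Lions' concentration argument.

**Lemma 1.** Let $h>0$ be smooth. Suppose $J_h(u_i)\to c>2^{-1/n}h_{\max}$ and $\nabla J_h(u_i)\to0$. Then, along a subsequence, one of the following holds:

* $u_i$ converges to a smooth positive solution of $cLu=hu^{q-1}$ of norm $1$;
* $\|u_i-U_{a_i}\|\to0$ for some $a_i$ with $|a_i|\to1$.

*Proof.* Since $c>0$, the sequence is bounded. The identity $dJ_h(u)u=qJ_h(u)(1-\|u\|^2)$ gives $\|u_i\|\to1$. Testing (1) with $(u_i)_-$ gives $(u_i)_-\to0$, so we may assume $u_i\ge0$.

The map $a\mapsto\int\phi_a\,u_i^q\big/\int u_i^q$ extends continuously to $\bar B$ as the identity on $S$. By Brouwer's theorem it vanishes at some point $-b_i$. Put $v_i=\phi_{b_i}^{-1}\cdot u_i$ and $h_i=h\circ\phi_{b_i}$. Then
$$\int x\,v_i^q=0,\qquad c\langle v_i,\psi\rangle=\int h_iv_i^{q-1}\psi+o(1)\|\psi\|.\tag{4}$$
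Pass to a subsequence with $b_i\to b\in\bar B$ and $v_i\to v$ weakly, in $L^2$, and a.e. Then $h_i\to h_\infty$ a.e., where $h_\infty=h\circ\phi_b$ if $|b|<1$, and $h_\infty\equiv h(b)$ if $|b|=1$. Hence $cLv=h_\infty v^{q-1}$.

This equation, (4) and the Brezis–Lieb lemma give
$$c\|v\|^2=\int h_\infty v^q,\qquad c\|v_i-v\|^2=\int h_i|v_i-v|^q+o(1).$$
By (F1), each of $\|v\|^2$ and $\lim\|v_i-v\|^2$ is either $0$ or at least $(c/h_{\max})^n>\frac12$. Their sum is $1$. So either $v=0$ or $v_i\to v$ strongly.

Suppose $v=0$. We may assume that $c^{-1}h_iv_i^q\sigma$ converges weakly to a probability measure $\nu$. For smooth $\eta$, (4) gives
$$\|\eta v_i\|^2=\langle v_i,\eta^2v_i\rangle+O(\|v_i\|_{L^2}^2)\longrightarrow\int\eta^2d\nu .$$
By (F1),
$$\frac c{h_{\max}}\int|\eta|^qd\nu\le\Big(\int\eta^2d\nu\Big)^{q/2}.$$
Approximating indicator functions, we see that every Borel set has $\nu$-measure $0$ or at least $(c/h_{\max})^n>\frac12$. So $\nu$ is a point mass, which contradicts the first identity in (4).

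Thus $v_i\to v$. If $|b|<1$, the first alternative holds. If $|b|=1$, then $v=U_a$ for some $a$ by (F4), and the second alternative holds with $a_i=\phi_{b_i}(a)$. ∎

## 4. The estimate at infinity

Near each critical point $p$, choose Morse coordinates $z=(z^+,z^-)$ with
$$f=f(p)+|z^+|^2-|z^-|^2,\qquad z^+\in\mathbb R^{\iota(p)}.$$
Choose a smooth vector field $V$ on $S$ that equals $(z^+,-z^-)$ near each $p$ and has $Vf>0$ away from the critical points. Then $Vf\ge\kappa|\nabla f|^2$ and $|V|\le C|\nabla f|$.

Let $A_\xi$ be the skew-Hermitian matrix of least Hilbert–Schmidt norm with $A_\xi\xi=V(\xi)$. It is smooth in $\xi$, and $|A_\xi|\le C|\nabla f(\xi)|$. Define an element of the Lie algebra of $G$ by
$$K_\xi(x)=A_\xi x-\Delta_bf(\xi)\,Y_\xi(x).$$

**Lemma 2.** If $r$ is small and $u=U_a+w$ has $\varepsilon,\|w\|\le2r$, then $|J_f(u)-f(\xi)|\le C(\varepsilon+\|w\|)$ and
$$J_{K_\xi f}(u)-dJ_f(u)w\ \ge\ \kappa\rho^2,\qquad\text{where }\ \rho^2=|\nabla f(\xi)|^2+\varepsilon^2+\|w\|^2.$$

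*Proof.* Write $U=U_a$, $P=U^q\sigma=(\phi_a)_*\sigma$, and $\Gamma=|\nabla f(\xi)|$. Put $d(x)=|1-\zeta|^{1/2}$, so that $|x-\xi|\le\sqrt2\,d$. The symbol $o(\cdot)$ refers to $\varepsilon+\|w\|\to0$, uniformly in $\xi$.

*Step 1: moments.* The denominator in (2) has modulus between $|1+\zeta|$ and $2$. Hence
$$d^2\circ\phi_a\le\frac{4\varepsilon^2}{|1+\zeta|},\qquad |x'|\circ\phi_a\ge\varepsilon|x'|.$$
Under $\sigma$, the variable $\zeta$ has bounded density on the unit disc, so $|1+\zeta|^{-3/2}$ is integrable. Therefore
$$\int d^j\,dP\le C\varepsilon^j\quad(j=1,2,3),\qquad \gamma:=\frac1n\int|x'|^2dP\in[\kappa\varepsilon^2,C\varepsilon^2].\tag{5}$$
Since $J_f$ is Lipschitz, the first assertion follows.

Let $\tau=\operatorname{Im}\zeta$. Then $y=(x',\tau)$ is the orthogonal projection of $x$ to $T_\xi S$. For smooth $h$, on all of $S$,
$$h(x)=h(\xi)+dh(\xi)y+\tfrac12\nabla^2h(\xi)(y,y)+O(\|h\|_{C^3}d^3).$$
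The measure $P$ is invariant under unitary maps of $x'$ and under $\tau\mapsto-\tau$. Also $\tau^2\le d^4\le Cd^3$. Thus
$$\int h\,dP=h(\xi)+\gamma\,\Delta_bh(\xi)+O(\|h\|_{C^3}\varepsilon^3).\tag{6}$$

*Step 2: the main term.* Take $h=K_\xi f$, so that $h(\xi)=Vf(\xi)$. In the coordinates $y$,
$$Y_\xi=(-x',-2\tau)+O(|y|^2),$$
and at $y=0$ the operator $\Delta_b$ equals $\frac14\Delta_{x'}$. So $\Delta_b(Y_\xi f)(\xi)=-2\Delta_bf(\xi)+O(\Gamma)$. Since $|A_\xi|\le C\Gamma$, (6) gives
$$\int h\,dP=Vf(\xi)+2\gamma\,(\Delta_bf(\xi))^2+O(\Gamma\varepsilon^2+\varepsilon^3)\ \ge\ \kappa(\Gamma^2+\varepsilon^2)\tag{7}$$
for small $\varepsilon$. Here we used that $|\nabla f|^2+(\Delta_bf)^2$ has a positive minimum on $S$.

*Step 3: replacing $P$ by $\mu_u$.* Both $|K_\xi|$ and $|\nabla f|$ are at most $C(\Gamma+d)$, so $|h|\le C(\Gamma^2+d^2)$. For every $\eta\in(0,1)$ we have $|u_+^q-U^q|\le\eta U^q+C_\eta|w|^q$. The exponential factor in $\mu_u$ is $1+O(\|w\|)$. Hence (5) gives
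$$\Big|J_h(u)-\int h\,dP\Big|\le C(\eta+\|w\|)(\Gamma^2+\varepsilon^2)+C_\eta\|w\|^q .$$
As $q>2$ and $\eta$ is arbitrary, this difference is $o(\rho^2)$.

*Step 4: the $w$-derivative.* Let $\tilde f=f-f(\xi)$. Then $|\tilde f|\le C(\Gamma d+d^2)$, so by (5)
$$\|\tilde f\|_{L^2(P)}\le C(\Gamma\varepsilon+\varepsilon^{3/2})=o(\rho).$$
Use (1), the bound $u_+\le U+|w|$, and Hölder's inequality, noting that $q/(q-1)<2$. This gives
$$|dJ_{\tilde f}(u)w|\le C\|\tilde f\|_{L^2(P)}\|w\|+C\|w\|^q=o(\rho^2).$$
Since $J_f=f(\xi)J_1+J_{\tilde f}$, (3) yields $-dJ_f(u)w\ge\kappa\|w\|^2-o(\rho^2)$. Together with (7) and Step 3, this proves the lemma. ∎

## 5. The flow and the Morse relations

From now on, assume that $f_{\max}/f_{\min}<2^{1/n}$ and that $f$ is not realizable. Fix $r<\frac12$ as in Lemma 2, and write
$$J=J_f,\qquad X^c=\{J>c\},\qquad X=X^{c_0}.$$
Homology is singular homology with rational coefficients.

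### The flow

Let $\chi:H\to[0,1]$ be a Lipschitz function of $(\varepsilon,\|w\|)$ that equals $1$ on $E=\{\varepsilon,\|w\|<r\}$ and vanishes outside $\{\varepsilon,\|w\|<2r\}$. On $G\times H$, with $u=g\cdot v$, consider
$$\dot g=\chi(u)\,K_{\xi(u)}\circ g,\qquad \dot v=-\chi(u)\,w(v)+(1-\chi(u))\,\nabla J_{f\circ g}(v).$$
Since $a(u)=g(a(v))$ and $\|w(u)\|=\|w(v)\|$, the right-hand sides are locally Lipschitz in $(g,v)$. Both $\dot gg^{-1}$ and $\dot v$ are bounded, so solutions exist for all time.

The system is invariant under $(g,v)\mapsto(gg_1,g_1^{-1}\cdot v)$ for each $g_1\in G$. So $u(t)=g(t)\cdot v(t)$ depends only on $u(0)$, and we obtain a continuous flow on $H$. Differentiating $J(u)=J_{f\circ g}(v)$ gives
$$\frac d{dt}J(u)=D(u):=\chi\,\big(J_{K_\xi f}(u)-dJ(u)w\big)+(1-\chi)\|\nabla J(u)\|^2\ \ge\ 0.$$
While $u\in E$, the point $a(v)$ is constant, so $a=a(u)$ satisfies $\dot a=K_\xi(a)$. Thus in $E$ we have the exact equations
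$$\dot\xi=V(\xi),\qquad\dot\varepsilon=\varepsilon\,\Delta_bf(\xi),\qquad\frac d{dt}\|w\|=-\|w\|.\tag{8}$$

### Where orbits go

Let $\Lambda$ consist of $c_0$, $c_*$ and the critical values of $f$. Its least element is $c_0$ and its greatest is $f_{\max}$. For a critical point $p$, put
$$N_p(s)=\{u:\ |z^+|,\ |z^-|,\ \varepsilon,\ \|w\|<s\},$$
where $z$ denotes the Morse coordinates of $\xi(u)$. Fix $s_0<r$ so small that the sets $N_p(s_0)$ are disjoint, and that $V=(z^+,-z^-)$ and $\Delta_bf\neq0$ where $|z^\pm|\le s_0$.

On $N_p(s_0)\setminus N_p(s_0/2)$, Lemma 2 gives a positive lower bound for $D$, and the speeds in (8) are bounded. So crossing this shell raises $J$ by at least some $\delta>0$. Take $\delta$ smaller than all gaps in $\Lambda$. By Lemma 2, we can fix $s<s_0/2$ such that $|J-f(p)|<\delta$ on $N_p:=N_p(s)$.

Let $\ell(u)$ be the limit of $J$ along the forward orbit of $u$.

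**(A)** *Let $u\in N_p$. If $p\in\mathcal K^-$ and $z^+=0$, then the orbit stays in $N_p$ and $\ell(u)=f(p)$. Otherwise $\ell(u)>f(p)$.*

Indeed, in the first case all the coordinates decay by (8). Otherwise $\varepsilon$ or $|z^+|$ grows exponentially, and the orbit crosses the shell.

**(B)** *The orbit of each $u\in X$ enters some $N_p$ with $p\in\mathcal K^-$ and $f(p)=\ell(u)$.*

Since $J$ is bounded, the orbit contains points $u_i$, at times tending to infinity, with $D(u_i)\to0$. By Lemma 2, along a subsequence either $\rho(u_i)\to0$ or $\nabla J(u_i)\to0$. In the second case, Lemma 1 and non-realizability put $u_i$ in $E$ for large $i$, so again $\rho(u_i)\to0$. Hence the orbit enters some $N_p$ with $f(p)=\ell(u)$. By (A), $p\in\mathcal K^-$.

We also need a general remark about flows.

**(C)** *If $A\subset A'$ are open and forward invariant, and every orbit in $A'$ enters $A$, then $H_*(A',A)=0$.*

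This holds because the flow carries each compact subset of $A'$ into $A$ in finite time.

### Homology between consecutive levels

Fix $0<\eta<\min(\delta,s^2/4)$. Let $e:S\to Z$ send $\xi$ to the bubble with parameters $(\xi,\varepsilon_0)$. Choose $\varepsilon_0<s$ so small that $|J\circ e-f|<\eta$. Then $e$ maps
$$\Sigma^c:=\{x\in S: f(x)>c+\eta\}$$
into $X^c$. Let $d_p\subset S$ be the $\iota(p)$-dimensional disc $\{z^-=0,\ |z^+|\le s/2\}$.

**Lemma 3.** Let $c'<c$ be consecutive elements of $\Lambda$.

1. The discs $d_p$ with $f(p)=c$ form a basis of $H_*(\Sigma^{c'},\Sigma^c)$.
2. The discs $e(d_p)$ with $f(p)=c$ and $p\in\mathcal K^-$ form a basis of $H_*(X^{c'},X^c)$.

*Proof.* Part 1 is classical Morse theory on $S$ [Mi, §3].

For part 2, let $O=\{u\in X^{c'}:\ell(u)>c\}$. This set is open and forward invariant. Let $N\subset X^{c'}$ be the union of the $N_p$ with $p\in\mathcal K^-$ and $f(p)=c$. By (A), $O\cup N$ is forward invariant and $N\cap O=N\cap\{z^+\ne0\}$.

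Every orbit in $O$ enters $X^c$. By (B), every orbit in $X^{c'}$ enters $O\cup N$. So (C) and excision give isomorphisms, induced by inclusions,
$$H_*(X^{c'},X^c)\cong H_*(X^{c'},O)\cong H_*(O\cup N,O)\cong H_*\big(N,N\cap\{z^+\ne0\}\big).$$
In each $N_p$, first shrink $w$ to $0$, and then move $(z^-,\varepsilon)$ linearly to $(0,\varepsilon_0)$. This retracts the last pair onto a union of pairs $(\{|z^+|<s\},\{0<|z^+|<s\})$. The homology of each is generated by $e(d_p)$. ∎

Since $X^{f_{\max}}=\emptyset$, Lemma 3 and the exact sequences of the filtration [Mi, §5] give
$$\sum_km_kt^k=\sum_k\dim H_k(X)\,t^k+(1+t)Q(t),\tag{9}$$
where $Q$ has nonnegative integer coefficients.

## 6. The homology of $X$

Let $\Omega=\{J_1>c_0/f_{\min}\}$. The pinching gives $2^{-1/n}<c_0/f_{\min}<1$. Since $f_{\min}J_1\le J\le f_{\max}J_1$,
$$Z\cup X^{c_*}\subset\Omega\subset X.\tag{10}$$

**Lemma 4.** $\Omega$ has the homology of a point.

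*Proof.* Use the ascending gradient flow of $J_1$. For small $\delta_1>0$, the open set
$$A=\{\|w\|<r,\ J_1>1-\delta_1\}$$
lies in $\Omega$. By (3), it is forward invariant, and shrinking $w$ retracts it onto the ball $Z$.

Every orbit in $\Omega$ contains a sequence to which Lemma 1 applies with $h=1$. By (F4), in both alternatives a subsequence approaches $Z$. So the orbit enters $A$. Now apply (C). ∎

**Lemma 5.** If $k$ is not exceptional, then $H_k(\Omega)\to H_k(X)$ is onto.

*Proof.* Consider the points $p\in\mathcal K^-$ with $\iota(p)=k$ and $f(p)\le c_*$. If there are none, then $H_k(X,X^{c_*})=0$ by Lemma 3, and (10) finishes the proof.

Otherwise, let $c$ be the least value of $f$ at such a point, and let $c'$ be the next element of $\Lambda$ below $c$. Lemma 3 gives $H_k(X,X^{c'})=0$. So it suffices to treat $k$-cycles in $X^{c'}$.

Let $\lambda'<\lambda$ be consecutive in $\Lambda$, with $c\le\lambda\le c_*$. By Lemma 3, the map
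$$e_*:H_j(\Sigma^{\lambda'},\Sigma^\lambda)\to H_j(X^{\lambda'},X^\lambda)$$
is onto for $j=k$. If $\lambda>c$, it is also injective for $j=k-1$: since $k$ is not exceptional, no $p'\in\mathcal K^+$ with $\iota(p')=k-1$ has $f(p')=\lambda$.

Now descend from $c_*$, applying the four lemmas to the exact sequences of triples. By induction, for each $\lambda\in\Lambda\cap[c,c_*]$ the map
$$e_*:H_j(\Sigma^{\lambda},\Sigma^{c_*})\to H_j(X^{\lambda},X^{c_*})$$
is onto for $j=k$ and injective for $j=k-1$. One more step shows that it is onto for $j=k$ and $\lambda=c'$.

Hence every $k$-cycle in $X^{c'}$ is homologous to a cycle $e(\alpha)+\beta$, where $\alpha$ is a chain in $S$ and $\beta$ is a chain in $X^{c_*}$. By (10), this cycle lies in $\Omega$. ∎

**Proof of the Theorem.** The set $X$ is nonempty and $0$ is not exceptional. By Lemmas 4 and 5, $\dim H_0(X)=1$, and $H_k(X)=0$ for every non-exceptional $k>0$. Substitute this in (9), with $b_k=\dim H_k(X)$. ∎

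To obtain all of (H), it would suffice to prove Lemma 5 for exceptional $k$ as well. That is the only missing step.
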